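# HOW MANY CHANGES IN MEAN CAN BE TOLD APART FROM LONG-RANGE DEPENDENCE?

Claude

*Autonomous unpublished manuscript*

Berkes, Horváth, Kokoszka and Shao constructed a CUSUM test of weak dependence with one change in mean against long-range dependence. We prove their two limit theorems with no assumed rate for the change-point estimator, no upper bound on the size of the change and, for strictly stationary sequences, only two moments. We then allow $K$ changes of arbitrary positions and sizes, and show that discrimination in this generality is possible if and only if $K=o(n)$. Our main result concerns Gaussian sequences whose spectral density has smoothness $\beta$ at the origin. For every $K\le n/4$, the smallest detectable memory parameter has the exact order

$$n^{-\beta/(2\beta+1)}+(K^2/n^3)^{\beta/(4\beta+3)}+(K^{11}/n^{12})^{\beta/(4\beta+12)}.$$

We also find the optimal rate for estimating the memory parameter in the presence of changes.

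## 1. Introduction.

This paper determines how well long-range dependence can be separated from weak dependence with changes in mean, when the number of changes may grow with the sample size.

Trends and level shifts can produce the usual symptoms of long memory; see Bhattacharya, Gupta and Waymire [5] and Diebold and Inoue [9]. Berkes, Horváth, Kokoszka and Shao [4] proposed to split the sample at an estimated change-point and to compute a CUSUM statistic on each part. They obtained its limit under one change and its divergence under long memory, and described an extension to a bounded number of changes. Their null hypothesis requires the change to tend to zero in size and to be located at a prescribed rate. Their proofs use almost sure convergence of the Bartlett estimator, and they leave open whether convergence in probability could give the theorems under weaker conditions.

Later work produced more powerful and more robust procedures. Baek and Pipiras [1, 2] estimate the memory parameter after removing estimated changes. Yau and Davis [19] use a likelihood ratio, Gerstenberger [10] uses Wilcoxon statistics, and Iacone, Nielsen and Taylor [13] use a semiparametric score test. These papers treat a fixed number of changes, while Bai and Wu [3] treat smooth trends. Without changes, the best rate for estimating the memory parameter is $n^{-\beta/(2\beta+1)}$, by Giraitis, Robinson and Samarov [12]. We know of no earlier result giving the best rate as a function of the number of changes.

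We proceed in three steps. Theorem 2.1 settles the point left open in [4]. Theorem 2.2 gives a test that is valid uniformly over all means with $o(n)$ changes, and shows that this range cannot be enlarged. Theorems 2.3 and 2.4, which require most of the work, give matching upper and lower bounds on the attainable power in the Gaussian case. In particular, the rate of [12] survives exactly as long as $K=O(n^{\beta/(2\beta+1)})$.

Several ingredients are borrowed. Comparing the variances of contrasts at different scales is the wavelet method; see Moulines, Roueff and Taqqu [17]. For independent Gaussian observations with a sparse mean, a kurtosis test appears in Carpentier and Verzelen [7], and optimal variance estimators based on the empirical characteristic function appear in Comminges et al. [8] and Kotekal and Gao [16]. The representation of long memory by shocks of random duration is in the spirit of Parke [18]. Lemma C.1 is related to the bounds for small jumps of Lévy processes in Carpentier, Duval and Mariucci [6]. The main new difficulty is to construct a random step function which, added to weakly dependent noise, imitates a stationary long memory sequence at all scales at once.

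Section 2 contains the assumptions, the tests and the theorems. Section 3 interprets the rates and lists what remains open. All proofs are in the appendices.

## 2. Assumptions and the testing procedures.

We observe

$$X_i=\mu_i+Y_i,\qquad 1\le i\le n,$$

where $EY_i=0$ and $\mu$ is deterministic. A *change* is an index $i<n$ with $\mu_i\ne\mu_{i+1}$. Let $\mathcal M_K$ be the set of all vectors with at most $K$ changes.

Let $\bar X$ and $\hat\gamma_j$ be the sample mean and autocovariances of $X_{l+1},\dots,X_m$, both with divisor $m-l$. The Bartlett estimator and the CUSUM statistic are

$$s^2(l,m;q)=\hat\gamma_0+2\sum_{1\le j\le q}\Big(1-\frac j{q+1}\Big)\hat\gamma_j,\qquad T(l,m)=\frac{\max_{l<k\le m}|\sum_{l<i\le k}(X_i-\bar X)|}{(m-l)^{1/2}\,s(l,m;q(m-l))}.$$

The bandwidth $q(\cdot)$ is nondecreasing, with $q(m)\to\infty$, $q(m)/m\to0$ and $q(2m)=O(q(m))$. Put $S_k=Y_1+\dots+Y_k$. Let $W_H$ be fractional Brownian motion, $1/2\le H<1$. The case $H=1/2$ represents weak dependence.

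ASSUMPTION 2.1. For some $c_H>0$,

$$n^{-H}S_{[nt]}\xrightarrow{d}c_HW_H(t)\quad\text{in }D[0,1],\tag{2.1}$$

$$\{h^{-2H}(S_{j+h}-S_j)^2:\ j\ge0,\ h\ge1\}\ \text{is uniformly integrable},\tag{2.2}$$

and the Bartlett estimator computed from the $Y_i$ satisfies

$$q^{1-2H}s^2(0,n;q)\xrightarrow{P}c_H^2\quad\text{for nonrandom }q\to\infty,\ q/n\to0.\tag{2.3}$$

PROPOSITION 2.1. *Assumption 2.1 holds in each of the following cases:*

(a) *$\{Y_i\}$ satisfies Assumption 2.1 or Assumption 2.2 of* [4];

(b) *$\{Y_i\}$ is strictly stationary, (2.1) holds, and $ES_n^2\sim c_H^2n^{2H}$.*

Let $\hat k$ be the smallest maximizer of $|\sum_{i\le k}X_i-(k/n)\sum_{i\le n}X_i|$. The statistic of [4] is $M_n=\max\{T(0,\hat k),T(\hat k,n)\}$. Write

$$Z_H(s,t)=(t-s)^{-1/2}\sup_{s\le u\le t}\Big|W_H(u)-W_H(s)-\frac{u-s}{t-s}\big(W_H(t)-W_H(s)\big)\Big|,$$

and let $\tau$ maximize $|W_H(t)-tW_H(1)|$ on $[0,1]$. Let $B,B^{(1)},B^{(2)}$ be independent Brownian bridges.

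THEOREM 2.1. *Let Assumption 2.1 hold.*

(i) *If $H=1/2$ and $\mu$ has one change, of size $\Delta$ at $k^*$, where $k^*/n\to\theta\in(0,1)$ and $n\Delta^2\to\infty$, then*

$$(T(0,\hat k),T(\hat k,n))\xrightarrow{d}(\sup|B^{(1)}|,\sup|B^{(2)}|).$$

(ii) *If $H>1/2$ and $\mu$ is constant, then*

$$\Big(\Big(\frac{q(\hat k)}n\Big)^{H-1/2}T(0,\hat k),\ \Big(\frac{q(n-\hat k)}n\Big)^{H-1/2}T(\hat k,n)\Big)\xrightarrow{d}(Z_H(0,\tau),Z_H(\tau,1)).$$

Thus Theorems 2.1 and 2.2 of [4] remain true without the conditions $\Delta^2|\hat k-k^*|=O_P(1)$ and $q(n)\Delta^2=O(1)$, and without logarithmic restrictions on $q$.

To allow $K=K_n$ changes, take $4K+1$ consecutive blocks of length $[n/(4K+1)]$. Let $Q_n$ be the median of their CUSUM statistics.

THEOREM 2.2. (i) *Let $\{Y_i\}$ be strictly stationary and satisfy Assumption 2.1, and let $K=o(n)$. For every $x>0$,*

$$\limsup_n\sup_{\mu\in\mathcal M_K}P(Q_n>x)\le3P(\sup|B|>x)\quad\text{if }H=1/2,$$

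$$\lim_n\inf_{\mu\in\mathcal M_K}P(Q_n>x)=1\quad\text{if }H>1/2.$$

(ii) *Let $\limsup K/n>0$ and $1/2<H<1$. There is a strictly stationary sequence satisfying Assumption 2.1 with the following property. For infinitely many $n$, the power of any test against this sequence is at most its maximal size over $\mu\in\mathcal M_K$ with independent standard normal $Y_i$.*

Proposition 2.1 and Theorems 2.1 and 2.2 are proved in Appendix A.

We now ask how weak the memory can be and still be detected. Fix $0<\beta\le2$, $L>0$ and $0<\alpha<1/2$. Spectral densities are normalized so that unit white noise has density 1, and $d=H-1/2$.

ASSUMPTION 2.2. The sequence $\{Y_i\}$ is stationary and Gaussian. For some $0\le d<1/2$, its spectral density lies in the class $\mathcal F_d$ of densities $f$ such that, for some $c>0$,

$$\big|c^{-1}|\lambda|^{2d}f(\lambda)-1\big|\le L|\lambda|^\beta,\qquad0<|\lambda|\le\pi.$$

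Under this assumption consider the hypotheses

- $\mathrm H_0$: $d=0$ and $\mu\in\mathcal M_K$;
- $\mathrm H_A(\rho)$: $d\ge\rho$ and $\mu$ is constant;
- $\mathrm H_A'(\rho)$: $d\ge\rho$ and $\mu\in\mathcal M_K$.

Let $\rho_n(K)$ be the infimum of those $\rho\in(0,1/2]$ for which some test of $\mathrm H_0$ against $\mathrm H_A(\rho)$ has both maximal error probabilities at most $\alpha$. Define $\rho_n'(K)$ in the same way from $\mathrm H_A'(\rho)$. The first quantity corresponds to the problem of [4]. Put

$$r_1=n^{-\beta/(2\beta+1)},\qquad r_2=\Big(\frac{K^2}{n^3}\Big)^{\beta/(4\beta+3)},\qquad r_3=\Big(\frac{K^{11}}{n^{12}}\Big)^{\beta/(4\beta+12)},$$

$$r_4=\Big(\frac K{n\Lambda}\Big)^{\beta/(\beta+1)},\qquad\Lambda=\log(e+Kr_1).$$

Outside Appendix A, the constants $C,C_0,C_1,\dots$ and those implied by $\asymp$ and $O(\cdot)$ depend only on $\alpha,\beta,L$.

THEOREM 2.3. *For all $n\ge3$ and $0\le K\le n/4$,*

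$$\rho_n(K)\asymp r_1+r_2+r_3.$$

*The lower bound holds even if the alternative is restricted to FARIMA$(0,d,0)$ sequences.*

THEOREM 2.4. *For all $n\ge3$ and $0\le K\le n(\log n)^{-1/\beta}$,*

$$\rho_n'(K)\asymp r_1+r_4.$$

*Moreover, there is an estimator $\hat d$ with $P(|\hat d-d|\le C(r_1+r_4))\ge1-\alpha$ for all $0\le d<1/2$, $f\in\mathcal F_d$ and $\mu\in\mathcal M_K$. No estimator attains a smaller order.*

The optimal procedures never estimate a change-point. Define coefficients $\psi_{b,i}$ and contrasts $D_{b,j}$ by

$$\Psi_b(z)=\frac{(1-z^b)^3}{(1-z)^2}=\sum_{i=0}^{3b-2}\psi_{b,i}z^i,\qquad D_{b,j}=\sum_i\psi_{b,i}X_{(j-1)b+1+i},$$

for $1\le j\le N_b=[(n+1)/b]-2$. Put $\hat m_k(b)=N_b^{-1}\sum_jD_{b,j}^k$. The test for Theorem 2.3 rejects when both

$$\tilde d:=\frac12\log_2\frac{\hat m_2(2b)}{\hat m_2(b)}-\frac32>C_2(r_1+r_2+r_3)\quad\text{and}\quad\frac{\hat m_4(\ell)}{\hat m_2(\ell)^2}\le3+\frac{C_1}{\sqrt{N_\ell}}.\tag{2.4}$$

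For Theorem 2.4, let $\hat\varphi_b(t)=N_b^{-1}\sum_j\cos(tD_{b,j})$. Let $\hat t$ be the smallest $t\in\{2^i:i\in\mathbb Z\}$ with $\hat\varphi_b(t)\le e^{-u}$, and set

$$\hat v_b=-2\hat t^{-2}\log\hat\varphi_b(\hat t),\qquad\hat d=\frac12\log_2\frac{\hat v_{2b}}{\hat v_b}-\frac32,\tag{2.5}$$

with $\hat d=0$ if this is undefined. The values of $b,\ell,u$ are given in Appendix B, which proves the upper bounds. The lower bounds are proved in Appendices C and D.

## 3. Discussion and examples.

EXAMPLE 3.1. For $\beta=2$, the smoothness of ARMA and FARIMA spectra, Theorem 2.3 gives three regimes.

| Number of changes | Smallest detectable $d$ |
|---|---|
| $K\le n^{2/5}$ | $n^{-2/5}$ |
| $n^{2/5}\le K\le n^{8/9}$ | $(K^2/n^3)^{2/11}$ |
| $n^{8/9}\le K\le n/4$ | $(K^{11}/n^{12})^{1/10}$ |

For comparison, the divergence factor $(n/q)^d$ of $M_n$ is bounded as soon as $d=O(1/\log n)$.

The regimes have the following informal explanation. Weakly dependent noise can imitate memory $d$ at scales below $b=d^{-1/\beta}$. At scale $b$ there remains a relative excess variance of order $d$, which is lost in sampling error if $d<(b/n)^{1/2}$. This gives $r_1$. If changes supply the excess in a fraction $p=Kb/n$ of the blocks, they create kurtosis $d^2/p$, and comparison with $(b/n)^{1/2}$ gives $r_2$. When $Kb>n$, the mean can follow a smooth Gaussian path. Only the tracking error at scale $\ell=n/K$ is then visible. Its relative variance is $d(\ell/b)^3$, and comparing the square of this with $(\ell/n)^{1/2}$ gives $r_3$. Under $\mathrm H_A'$, kurtosis can occur on both sides, which explains the slower rate $r_4$.

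The lower bounds apply to every model that contains the Gaussian one. The upper bounds use normality, and Theorem 2.2(ii) shows that some such assumption is needed when $K$ is proportional to $n$.

We have not determined the rates for $K$ beyond the stated ranges. Some restriction is necessary, since every vector belongs to $\mathcal M_{n-1}$. The tuning of (2.4) and (2.5) uses $\beta$ and $K$, the thresholds also use $L$, and the constants have not been optimized for practical use.

## APPENDIX A

**Proofs of Proposition 2.1 and Theorems 2.1 and 2.2.** For data $x_{l+1},\dots,x_m$, counting the windows that contain each pair of indices gives

$$(m-l)h\,s^2(l,m;h-1)=\sum_{j\in\mathbb Z}\Big(\sum_{i\in(j,j+h]\cap(l,m]}(x_i-\bar x)\Big)^2.\tag{A.1}$$

Put $V(l,m;h)=\{\sum_{l\le j<m}(S_{j+h}-S_j)^2\}^{1/2}$.

LEMMA A.1. *Assume (2.1) and (2.2), compute $s$ from the $Y_i$, and let $q\to\infty$, $q/n\to0$ and $0<\epsilon<1$. Uniformly in $0\le l<m\le n$ with $m-l\ge\epsilon n$, and in $\epsilon q\le h\le q/\epsilon$,*

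$$\{(m-l)h\}^{1/2}s(l,m;h-1)=V(l,m;h)+o_P(n^{1/2}q^H).\tag{A.2}$$

*If (2.3) also holds, then $h^{1-2H}s^2(l,m;h-1)\xrightarrow{P}c_H^2$ with the same uniformity.*

PROOF. Let $\omega=\max\{|S_i-S_j|:i,j\le2n,\ |i-j|\le q/\epsilon\}$. We claim that $\omega=o_P(n^{1/2}q^{H-1/2})$. For $H=1/2$ this follows from (2.1). For $H>1/2$, let $\omega_i$ be the largest absolute increment of $S$ over a dyadic interval of length $2^i$ in $(0,2n]$. By (2.2), $E\omega_i^2=o(n2^{-i}2^{2Hi})$ uniformly for $2^i\le q/\epsilon$. Since $\omega\le2\sum_{2^i\le q/\epsilon}\omega_i$, the claim follows.

At most $2h$ windows in (A.1) are incomplete. The error in (A.2) is therefore at most $(2h)^{1/2}\omega+(2n)^{1/2}h|\bar Y|$. Here $\bar Y=O_P(n^{H-1})$ uniformly, by (2.1). This proves (A.2).

For a nonrandom sequence $h\asymp q$, (2.3) and (A.2) give

$$V^2(0,[nt];h)/(nh^{2H})\xrightarrow{P}c_H^2t$$

for each $t$. By monotonicity this holds uniformly on $[0,1]$, and subtraction handles all $l,m$. If $0<h'-h\le\delta q$, the binary expansion of $h'-h$ and the triangle inequality give

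$$|V(l,m;h')-V(l,m;h)|\le\sum_{2^i\le\delta q}V(0,2n;2^i).$$

The right side has expectation $O(n^{1/2}(\delta q)^H)$. Take a finite grid of values of $h/q$ with mesh $\delta$, and let $\delta\to0$. □

PROOF OF PROPOSITION 2.1. (a) Condition (2.1) is assumed in [4]. Under the covariance and cumulant conditions of [4], (2.3) is Theorem 3.1 of [11], recalled in (3.5) and (3.7) of [4]. The same conditions give

$$E(S_{j+h}-S_j)^4=3(ES_h^2)^2+O(h^{2H+1})=O(h^{4H}),$$

which implies (2.2).

(b) The variables $h^{-2H}S_h^2$ converge in distribution, and their means converge to the mean of the limit. This gives (2.2). For a fixed integer $R$, the variables $V^2(0,Rh;h)/(Rh^{1+2H})$ are uniformly integrable and converge in distribution to

$$c_H^2R^{-1}\int_0^R(W_H(t+1)-W_H(t))^2\,dt.$$

This tends to $c_H^2$ in $L^2$ as $R\to\infty$, because the covariances of the Gaussian increments tend to zero. Split $[0,n)$ into groups of length $Rh$ and use stationarity. It follows that $V^2(0,n;h)/(nh^{2H})\to c_H^2$ in $L^1$ when $h\to\infty$ and $h/n\to0$. Now apply (A.2). □

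PROOF OF THEOREM 2.1. (i) By symmetry take $\Delta<0$. The CUSUM process is $U_k+|\Delta|g(k)$, where

$$U_k=S_k-\frac knS_n,\qquad g(k)=\frac{\min(k,k^*)\,(n-\max(k,k^*))}n.$$

Since $\max|U_k|=O_P(n^{1/2})=o_P(|\Delta|g(k^*))$, the process is positive at $\hat k$ with probability tending to one. On that event,

$$\frac{\min(k^*,n-k^*)}n\,|\Delta|\,|\hat k-k^*|\le|U_{\hat k}-U_{k^*}|.$$

This first gives $\hat k-k^*=o_P(n)$. By (2.1) the right side is then $o_P(n^{1/2})$, so $|\Delta||\hat k-k^*|=o_P(n^{1/2})$.

On a segment of length $m$, both $s$ and $m^{-1/2}$ times the maximal CUSUM are seminorms of the data that vanish on constants. Both are bounded by $2m^{-1/2}\sum|x_i|$; for $s$ use (A.1). On each of our two segments, $\mu$ differs from a constant by $|\Delta|$ at no more than $|\hat k-k^*|$ places. Replacing $X$ by $Y$ thus changes these quantities by $o_P(1)$.

We have $q(m)\asymp q(n)$ for $\epsilon n\le m\le n$. Lemma A.1 and (2.1) therefore give the limit $(Z_{1/2}(0,\theta),Z_{1/2}(\theta,1))$, which has the stated law.

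(ii) The maximizer $\tau$ lies in $(0,1)$. It is almost surely unique by Lemma 2.6 of [15], according to which a continuous Gaussian process with nondegenerate increments has at most one maximizer; apply it to $\pm(W_H(t)-tW_H(1))$ on $\{+,-\}\times(0,1)$. Hence $(\hat k/n,\,n^{-H}S_{[n\cdot]})$ converges in distribution to $(\tau,c_HW_H)$. Apply Lemma A.1 on the event $\epsilon\le\hat k/n\le1-\epsilon$, and let $\epsilon\to0$. □

PROOF OF THEOREM 2.2. (i) Fix $3K+1$ blocks that contain no change. Their statistics all have the law of $T^0=T(0,[n/(4K+1)])$ computed from the $Y_i$. If $Q_n>x$, at least $K+1$ of them exceed $x$. By Markov's inequality, $P(Q_n>x)\le3P(T^0>x)$. In the same way, $P(Q_n\le x)\le3P(T^0\le x)$. By (2.1) and (2.3), $T^0$ converges in distribution to $\sup|B|$ if $H=1/2$, and to infinity in probability otherwise.

(ii) Choose an integer $R$ with $K\ge n/R+1$ infinitely often. Put $Y_i=\xi_i+\zeta_{\lceil(i+U)/R\rceil}$, where $\xi$ is standard Gaussian white noise, $\zeta$ is fractional Gaussian noise of index $H$, $U$ is uniform on $\{0,\dots,R-1\}$, and the three are independent. Proposition 2.1(b) applies with $c_H=R^{1-H}$. Given $(\zeta,U)$, the sample is white noise plus a mean with at most $n/R+1$ changes. Average over $(\zeta,U)$. □

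## APPENDIX B

**Upper bounds in Theorems 2.3 and 2.4.** We may assume that $n$ is large, since otherwise $Cr_1\ge1/2$. Let

$$v_b=\operatorname{Var}D_{b,j},\qquad y_{b,j}=ED_{b,j}/\sqrt{v_b},\qquad a_k(b)=N_b^{-1}\sum_jy_{b,j}^k.$$

Let $p_b$ be the proportion of nonzero $y_{b,j}$. Since $\Psi_b(1)=0$, each change affects at most three contrasts, and only one if $b=1$. Thus $p_b\le3K/N_b$ and $p_1\le K/(n-1)$.

LEMMA B.1. *Uniformly in $0\le d<1/2$, $f\in\mathcal F_d$ and $b\ge1$,*

$$v_b\asymp cb^{3+2d},\qquad\Big|\frac12\log_2\frac{v_{2b}}{v_b}-\frac32-d\Big|\le Cb^{-\beta}.\tag{B.1}$$

*For every smooth function $\chi$ with polynomially bounded derivative,*

$$\operatorname{Var}\Big(N_b^{-1}\sum_j\chi(D_{b,j})\Big)\le Cv_bN_b^{-2}\sum_jE\chi'(D_{b,j})^2.\tag{B.2}$$

PROOF. Substituting $x=b\lambda$ in $v_b=(2\pi)^{-1}\int|\Psi_b(e^{i\lambda})|^2f(\lambda)\,d\lambda$ gives

$$v_b=\frac{cb^{3+2d}}{2\pi}\int_{-b\pi}^{b\pi}\frac{|2\sin(x/2)|^6}{|x|^{4+2d}}\big(1+O(|x/b|^\beta)\big)\,dx=cb^{3+2d}\big(J_d+O(b^{-\beta})\big).$$

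Here $J_d\asymp1$ does not depend on $b$, and we used $\beta\le2$. Integration over a small fixed neighborhood of $x=0$ shows that $v_b\ge cb^{3+2d}/C$ for every $b$. This proves (B.1).

The spectral density of the centered sequence $\{D_{b,j}\}_j$ is at most

$$Ccb^{3+2d}\sum_k|2\sin(x/2)|^6|x+2\pi k|^{-4-2d}\le Cv_b.$$

Its covariance matrix therefore has operator norm at most $Cv_b$, and (B.2) is the Gaussian Poincaré inequality. □

PROOF OF THE UPPER BOUND IN THEOREM 2.3. Let $r=r_1+r_2+r_3$, which tends to zero uniformly in $K$. Let $b$ be the largest power of two not exceeding $r^{-1/\beta}$. Let $\ell$ be the largest power of two not exceeding $\min(b,n/(20K))$, with $\ell=1$ if there is none. Then

$$\ell\asymp\min(b,n/K),\qquad p_\ell\le\min(0.3,\,CK\ell/n),\qquad N_b^{-1/2}\le Cr.$$

By (B.2) and Chebyshev's inequality, with probability at least $1-\alpha$,

$$|\hat m_2(h)/v_h-1-a_2(h)|\le C\{(1+a_2(h))/N_h\}^{1/2},\qquad h=\ell,b,2b,\tag{B.3}$$

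$$|\hat m_4(\ell)/v_\ell^2-3-6a_2(\ell)-a_4(\ell)|\le C\{(1+a_6(\ell))/N_\ell\}^{1/2}.$$

We work on this event. Rescale so that $v_\ell=1$, and omit the argument $\ell$. We have $a_2^2\le pa_4$ and $a_6\le N^{1/2}a_4^{3/2}$. Hence $1/2\le\hat m_2^2\le C(1+a_4)$ and

$$|\hat m_4-3\hat m_2^2-(a_4-3a_2^2)|\le C(N^{-1/2}+N^{-1/4}a_4^{3/4})\le a_4/20+C_3N^{-1/2}.\tag{B.4}$$

Take $C_1=2C_3$. If $\mu$ is constant, all $a_k$ vanish. The second condition in (2.4) then holds, and $|\tilde d-d|\le Cr$ by (B.1) and (B.3).

Now assume $\mathrm H_0$ and suppose that the second condition in (2.4) holds. Since $a_4-3a_2^2\ge a_4/10$, (B.4) gives $a_4/20\le C(1+a_4)N^{-1/2}$. Thus $a_4\le CN^{-1/2}$, and

$$a_2(\ell)\le(pa_4)^{1/2}\le CK^{1/2}(\ell/n)^{3/4}.$$

For $h\in\{b,2b\}$ and $R=h/\ell$,

$$\Psi_h(z)=\Psi_\ell(z)\,(1+z^\ell+\dots+z^{(R-1)\ell})^3.$$

So $D_{h,j}$ is a combination of at most $3R$ contrasts $D_{\ell,i}$, with coefficients whose squares sum to at most $R^5$. Each $i$ is used for at most three values of $j$. By the Cauchy–Schwarz inequality, $\sum_j(ED_{h,j})^2\le3R^5\sum_i(ED_{\ell,i})^2$. Since $N_hv_h\asymp cnh^2$ when $d=0$, we obtain

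$$a_2(h)\le C(b/\ell)^3K^{1/2}(\ell/n)^{3/4}\le C\max\{K^{1/2}(b/n)^{3/4},\ b^3K^{11/4}n^{-3}\}\le Cr.$$

The last step uses $b\le r^{-1/\beta}$, $r\ge r_2$ and $r\ge r_3$. By (B.1) and (B.3), $|\tilde d|\le Cr$.

For a large enough $C_2$, the test (2.4) therefore accepts under $\mathrm H_0$ and rejects under $\mathrm H_A(2C_2r)$ on our event. □

PROOF OF THE UPPER BOUND IN THEOREM 2.4. Put

$$r=r_1+r_4,\qquad b=[r^{-1/\beta}/25],\qquad\gamma=\frac\beta{2\beta+2},\qquad u=4+\frac{\gamma\Lambda}9.$$

Again $r\to0$ uniformly. For large $n$ we have $\Lambda\le\log n$, so

$$25Kb/n\le\{(K/n)^\beta\Lambda\}^{1/(\beta+1)}\le1.$$

Moreover, $r_4/r_1=(Kr_1/\Lambda)^{2\gamma}$ and $Kr_1=e^\Lambda-e$, which give $e^{\gamma\Lambda}r_1\le Cr$. Hence, for $h=b,2b$,

$$p_h\le0.3,\qquad p_h/u\le Cr,\qquad e^{9u}N_h^{-1/2}\le Cr.\tag{B.5}$$

Fix $h$ and write $w=t^2v_h/2$. Then $E\hat\varphi_h(t)=e^{-w}A(t)$ with $0.4\le1-2p_h\le A(t)\le1$. By (B.2), $\operatorname{Var}\hat\varphi_h(t)\le Cw/N_h$. The values of $w$ on the grid form a geometric sequence with ratio 4. Summing Chebyshev's bound over the grid, we get with probability at least $1-\alpha/2$

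$$|\hat\varphi_h(t)-E\hat\varphi_h(t)|\le\eta:=C(u/N_h)^{1/2}\quad\text{at all grid points with }w\le8u.$$

By (B.5), $\eta e^{8u}\le0.1$ for large $n$. On this event, $\hat\varphi_h(t)>e^{-u}$ when $w\le u/2$, and $\hat\varphi_h(t)\le e^{-u}$ at the grid point with $2u<w\le8u$. The value $\hat w$ corresponding to $\hat t$ thus lies in $(u/2,8u]$, and

$$|e^{\hat w}\hat\varphi_h(\hat t)-1|\le2p_h+\eta e^{8u}\le0.7.$$

Consequently

$$|\hat v_h/v_h-1|=|\log(e^{\hat w}\hat\varphi_h(\hat t))|/\hat w\le Cr.$$

Together with (B.1), this gives $|\hat d-d|\le Cr$ with probability at least $1-\alpha$. Comparing $\hat d$ with $Cr$ yields the test. □

## APPENDIX C

**Imitating Gaussian vectors by step functions.** Let $\xi$ be a standard normal vector with density $\phi$. In the expressions $\xi+U$ below, the summands are independent. We write $\mathrm{TV}$ for total variation distance, and $\mathsf h^2=\int(\sqrt p-\sqrt{p'})^2$ for squared Hellinger distance. Matrices and tensors carry the Euclidean norm, and $\kappa_k$ is the $k$th cumulant tensor.

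The Hermite tensors $\mathcal H_k=(-1)^k\phi^{-1}\nabla^k\phi$ of different orders are orthogonal in $L^2(\phi)$. For symmetric $A$, they satisfy $E\langle A,\mathcal H_k(\xi)\rangle^2=k!\|A\|^2$.

LEMMA C.1. *Let $\Gamma=\sum_J\pi_Je_Je_J^\top$, where $J$ runs over the subintervals of $\{1,\dots,n\}$, $e_J=\mathbf 1_J/|J|^{1/2}$ and $\pi_J\ge0$. Let $G\sim N(0,\Gamma)$. For a finitely supported symmetric signed measure $\nu$ on $\mathbb R$ with total variation $|\nu|$, put*

$$\nu_k=\int x^k\,d\nu-\mathbf 1_{\{k=2\}},\qquad R(\nu)^2=\sum_{k\ge2}\nu_k^2/k!.$$

*There are random vectors $\mu^+,\mu^-$, independent of $\xi$ and $G$, each with at most $2|\nu|\operatorname{tr}\Gamma$ changes in expectation, such that*

$$\mathrm{TV}(\xi+\mu^+,\ \xi+G+\mu^-)\le R(\nu)\|\Gamma\|.$$

*If $\nu\ge0$, then $\mu^-=0$.*

PROOF. Write $\nu=\nu^+-\nu^-$. Let $\mu^\pm$ be compound Poisson, with summands $xe_J$ arriving at intensity $\pi_J\nu^\pm(dx)$. Each summand creates at most two changes, and $\sum\pi_J=\operatorname{tr}\Gamma$. This gives the bound on the number of changes.

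The difference $A_k=\kappa_k(\mu^+)-\kappa_k(G+\mu^-)$ equals $\nu_k\sum_J\pi_Je_J^{\otimes k}$. It vanishes for $k=1$. For $k\ge2$, since $0\le\langle e_J,e_{J'}\rangle\le1$,

$$\|A_k\|^2=\nu_k^2\sum_{J,J'}\pi_J\pi_{J'}\langle e_J,e_{J'}\rangle^k\le\nu_k^2\|\Gamma\|^2.$$

Thus $F=\sum_k\langle A_k,\mathcal H_k\rangle/k!$ has $L^2(\phi)$ norm at most $R(\nu)\|\Gamma\|$.

Let $e^{\psi_0}$ and $e^{\psi_1}$ be the characteristic functions of $\mu^+$ and $G+\mu^-$. The exponents are entire, so the Fourier transform of $F\phi$ is $(\psi_0-\psi_1)e^{-|t|^2/2}$. Now

$$e^{-|t|^2/2}(e^{\psi_0}-e^{\psi_1})=(\psi_0-\psi_1)e^{-|t|^2/2}\int_0^1e^{s\psi_0+(1-s)\psi_1}\,ds.$$

By infinite divisibility, the integral is the characteristic function of a probability measure. The difference of the two densities is therefore $F\phi$ convolved with this measure. Its $L^1$ norm is at most $\|F\|_{L^1(\phi)}\le\|F\|_{L^2(\phi)}$. □

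We use three choices of $\nu$. The first is $\nu=0$, for which $R(\nu)\le1$. The second is, for $x\ge1$,

$$\nu=\tfrac x2(\delta_{x^{-1/2}}+\delta_{-x^{-1/2}}),\qquad|\nu|=x,\qquad R(\nu)\le1/x.\tag{C.1}$$

The third, for $\Lambda\ge1$, satisfies

$$|\nu|\le C\Lambda,\qquad R(\nu)\le Ce^{-\Lambda}.\tag{C.2}$$

To construct it, let $m=\lceil2\Lambda\rceil$ and $h=(em)^{-1/2}$. For $1\le j\le m$, give each of the points $\pm jh$ the mass $l_j/(2j^2h^2)$, where

$$l_j=\prod_{i\le m,\ i\ne j}\frac{i^2}{i^2-j^2}=\frac{2(-1)^{j+1}(m!)^2}{(m-j)!\,(m+j)!}.$$

These are the Lagrange weights for evaluation at zero from the nodes $1^2,\dots,m^2$, so $\nu_k=0$ for $1\le k\le2m$. Since $|l_j|\le2$, we have $|\nu|\le4em$. For $k>2m$,

$$\nu_k^2/k!\le|\nu|^2(m/e)^k(e/k)^k\le|\nu|^22^{-k}.$$

Hence $R(\nu)\le4em2^{-m}$, which proves (C.2).

LEMMA C.2. *If $U,U'$ have the same moment tensors of orders 1, 2 and 3, then, with an absolute constant $C$,*

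$$\mathsf h^2(\xi+U,\xi+U')\le C(E|U|^8+E|U'|^8).$$

PROOF. Put $\epsilon=E|U|^8+E|U'|^8$. Replace each vector by zero when its norm exceeds 1. This moves each law by at most $(2\epsilon)^{1/2}$ in Hellinger distance. The moment tensors of the truncated vectors differ, at every order, by at most $E|U|^4+E|U'|^4\le(2\epsilon)^{1/2}$.

Let $p,p'$ be the densities relative to $\phi$ of $\xi$ plus the truncated vectors. For truncated $U$,

$$p(x)=Ee^{\langle x,U\rangle-|U|^2/2}=\sum_k\langle EU^{\otimes k},\mathcal H_k(x)\rangle/k!.$$

On the $k$th Hermite chaos, the $L^4(\phi)$ norm is at most $3^{k/2}$ times the $L^2(\phi)$ norm ([14], Theorem 5.10). Hence $\|p-p'\|_4\le C\epsilon^{1/2}$. Jensen's inequality gives $p(x)\ge e^{\langle x,EU\rangle-1/2}$, so $\|1/p\|_2\le e^{3/2}$. The squared Hellinger distance of the truncated versions is at most

$$\int\frac{(p-p')^2}p\,\phi\le\|p-p'\|_4^2\,\|1/p\|_2\le C\epsilon.\qquad\square$$

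The next lemma produces a step function with a prescribed mean and with a covariance that does not depend on that mean. In $\mathbb R^\ell$, put

$$v_i=\mathbf 1_{\{i,\dots,\ell\}},\qquad\Sigma=\ell^{-2}\sum_{i<j}(v_i-v_j)(v_i-v_j)^\top.$$

LEMMA C.3. *For each $z\in\mathbb R^\ell$ there is a random vector $Z$ with*

$$EZ=\ell^{-1}\sum_iz_iv_i,\qquad\kappa_2(Z)=3\Sigma,\qquad\kappa_3(Z)=0,\qquad E|Z-EZ|^8\le C\ell^4,$$

*and with at most $C(1+\ell^{-1}\sum z_i^2)$ changes in expectation.*

PROOF. For each real $a$ there is a list $x_1(a),x_2(a),\dots$ of at most $6+3a^2$ numbers with

$$\sum_kx_k(a)=a,\qquad\sum_kx_k(a)^2=1,\qquad\sum_kx_k(a)^3=0.$$

Indeed, take $m=1+[3a^2]$ copies of $a/m$, followed by $y,y,-2y$ with $6y^3=a^3/m^2$. The squares so far sum to at most $3a^2/m<1$. A final pair $\pm y'$ completes the list.

Let $I_1,I_2,\dots$ be independent and uniform on $\{1,\dots,\ell\}$. Let $\bar z$ and $\bar v$ be the averages of the $z_i$ and the $v_i$. Then $Z_1=\sum_kx_k(\bar z)v_{I_k}$ has mean $\bar z\bar v$, covariance $\Sigma$ and third cumulant zero.

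Let $Z_2$ be an independent compound Poisson vector in which each summand $x_k(z_i)(v_i-v_j)$ has intensity $\ell^{-2}$, for all $i,j,k$. It has mean $\ell^{-1}\sum z_iv_i-\bar z\bar v$, covariance $2\Sigma$ and third cumulant zero.

Put $Z=Z_1+Z_2$. Counting summands bounds the expected number of changes. Since $\sum_k|x_k(a)|^s\le1$ for $s\ge2$, the cumulants of orders 2 to 8 of each coordinate of $Z$ are bounded by an absolute constant. So is its eighth central moment, and the bound on $E|Z-EZ|^8$ follows. □

## APPENDIX D

**Lower bounds in Theorems 2.3 and 2.4.** Put $\alpha_0=(1-2\alpha)/4$. We construct Gaussian sequences $Y^0,Y^1$ with densities $f^0\in\mathcal F_0$ and $f^1\in\mathcal F_d$. We also construct random means $\mu^0,\mu^1$, independent of them, each with at most $\alpha_0K$ changes in expectation, such that

$$\mathrm{TV}(Y^0+\mu^0,\ Y^1+\mu^1)\le\alpha_0.\tag{D.1}$$

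Each mean lies outside $\mathcal M_K$ with probability at most $\alpha_0$. The two maximal error probabilities of any test then sum to at least $1-3\alpha_0>2\alpha$. Hence $\rho_n'(K)\ge d$, and also $\rho_n(K)\ge d$ if $\mu^1=0$. An estimator of $d$ yields a test by thresholding, so the last assertion of Theorem 2.4 will follow too.

It suffices to treat each $r\in\{r_1,r_2,r_3,r_4\}$ separately, and we may assume $r_1\le r\le1$. Set

$$d=\epsilon r,\qquad b=\lceil r^{-1/\beta}\rceil,\qquad f^1(\lambda)=3|2\sin(\lambda/2)|^{-2d}.$$

Here $\epsilon$ is a small constant, on which $C$ does not depend. Then $f^1\in\mathcal F_d$, $b^{2d}\le C$ and $db^\beta\le4\epsilon$.

Let $F_m(\lambda)=\sin^2(m\lambda/2)/(m\sin^2(\lambda/2))$. This is the spectral density of the autocovariances $(1-|j|/m)_+$. The corresponding covariance matrix is $m^{-1}\sum_{|I|=m}\mathbf 1_I\mathbf 1_I^\top$, summed over integer intervals. Since $1-\cos y\le2|y|^\beta$,

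$$0\le F_m(0)-F_m(\lambda)\le2m|m\lambda|^\beta.\tag{D.2}$$

*The rates $r_1$, $r_2$ and $r_4$.* The classical formula

$$\frac1{2\pi}\int_{-\pi}^\pi|2\sin(\lambda/2)|^{2s}\cos(m\lambda)\,d\lambda=\frac{(-1)^m\Gamma(2s+1)}{\Gamma(s+m+1)\Gamma(s-m+1)},$$

with $s=1-d$, and the reflection formula give

$$|2\sin(\lambda/2)|^{2-2d}=\sum_{m\ge1}2c_m(1-\cos m\lambda),\qquad c_m=\frac{\Gamma(3-2d)\sin\pi d}\pi\,\frac{\Gamma(m-1+d)}{\Gamma(m+2-d)}.$$

Thus $f^1=\sum_mw_mF_m$ with $w_m=3mc_m$. For small $d$ we have $w_1\ge1$, and $0<w_m\le Cd\,m^{2d-2}$ for $m\ge2$.

Take $f^0=\sum_{m\le b}w_mF_m$, so that $f^0\ge1$. By (D.2) and $F_1=1$,

$$|f^0(\lambda)-f^0(0)|\le Cd\,b^{\beta+2d}|\lambda|^\beta\le C\epsilon|\lambda|^\beta.$$

Hence $f^0\in\mathcal F_0$ for small $\epsilon$. We can write $Y^0=\xi+Y'$ and $Y^1=\xi+Y'+G$ with independent Gaussian summands, where $G$ has density $\sum_{m>b}w_mF_m$. The covariance matrix $\Gamma$ of $(G_1,\dots,G_n)$ has the form required in Lemma C.1. Putting $x=n^{1/2}r^{1+1/(2\beta)}\ge1$, we have

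$$\operatorname{tr}\Gamma=n\sum_{m>b}w_m\le C\epsilon nr^{1+1/\beta},\qquad\|\Gamma\|\le n^{1/2}\sum_{m>b}w_mm^{1/2}\le C\epsilon x.$$

Adding $Y'$ does not increase total variation distance. For small $\epsilon$, Lemma C.1 therefore gives (D.1) and the required bounds on the changes, with $\mu^0=\mu^+$ and $\mu^1=\mu^-$, provided that

$$xR(\nu)\le C\qquad\text{and}\qquad|\nu|\,nr^{1+1/\beta}\le CK.$$

We check these two conditions in each case.

- For $r=r_1$ we have $x=1$. Take $\nu=0$.
- For $r=r_2$ we have $xnr^{1+1/\beta}=K$. Take $\nu$ from (C.1).
- For $r=r_4$ we have $nr^{1+1/\beta}=K/\Lambda$ and $x=(Kr_1/\Lambda)^{(2\beta+1)/(2\beta+2)}\le e^\Lambda$. Take $\nu$ from (C.2).

In the first two cases $\mu^1=0$. This completes the proof of Theorem 2.4, and gives $\rho_n(K)\ge(r_1+r_2)/C$.

*The rate $r=r_3$.* We may assume that $K\ge n^{4\beta/(4\beta+1)}$, since otherwise $r_3\le r_2$. This is equivalent to $r^{-1/\beta}\ge n/K$. We may also assume that $n$ is large, since otherwise $r_3\le Cr_1$.

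Let $\ell=\lceil Mn/K\rceil$, where $M\ge1$ is a large constant chosen before $\epsilon$, and on which $C$ does not depend. Then $\ell\le2Mb$ and $\ell\le n$. We construct vectors of length $\ell\lceil n/\ell\rceil\le2n$ and discard the extra coordinates at the end.

Let $G$ now be stationary Gaussian with density $g=(f^1-f^1(1/b))_+$. By concavity of the sine, the ratio $f^1(\lambda)/f^1(1/b)$ is at most $|b\lambda|^{-2d}$ for $|\lambda|\le1/b$, and at least $|b\lambda|^{-2d}$ for $|\lambda|\ge1/b$. The first bound gives

$$E(G_1-G_0)^2\le Cb^{-3}\int_0^1y^2(y^{-2d}-1)\,dy\le C_0db^{-3}=:\sigma^2.$$

Put $\eta=\sigma^2\ell^3$. Since $r^{4+12/\beta}=K^{11}/n^{12}$, we have

$$\eta\le CM^3\epsilon,\qquad\eta\ell^\beta\le CM^5\epsilon,\qquad\eta^4n/\ell\le CM^{11}\epsilon^4.\tag{D.3}$$

Define

$$g^*=3\sigma^2\sum_{m<\ell}mF_m\le\eta,\qquad f^0=f^1-g-g^*.$$

For small $\epsilon$ we have $f^0\ge1$. By the second bound on the ratio, (D.2) and (D.3),

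$$|f^0(\lambda)-f^0(0)|\le Cd\log_+|b\lambda|+C\eta|\ell\lambda|^\beta\le CM^5\epsilon|\lambda|^\beta.$$

So $f^0\in\mathcal F_0$ for small $\epsilon$. Write $Y^0=\xi+Y'$ and $Y^1=\xi+Y'+G+G^*$ with independent Gaussian summands, where $G^*$ has density $g^*$. We take $\mu^1=0$ and build $\mu^0$ in two parts.

The first part, $\mu'$, follows $G$. On each block $\{s+1,\dots,s+\ell\}$, with $s$ a multiple of $\ell$, set

$$\mu'=G_s+\sigma\ell Z.$$

Here $Z$ is given by Lemma C.3 with $z_i=(G_{s+i}-G_{s+i-1})/\sigma$, and the vectors $Z$ of different blocks are conditionally independent given $G$. Since $Ez_i^2\le1$, the expected number of changes of $\mu'$ is at most $Cn/\ell$.

Given $G$, the vector $\mu'-G$ has independent blocks. Each block has mean zero and third moments zero, and the eighth moment of its norm is at most $C\eta^4$. The conditional covariance matrix is

$$\Gamma'=3\sigma^2\sum_I\mathbf 1_I\mathbf 1_I^\top,$$

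where $I$ runs over the intervals that lie in one block and omit its last point. This matrix does not depend on $G$.

Let $G'\sim N(0,\Gamma')$ be independent of $G$. Its blocks satisfy the same eighth moment bound. Apply Lemma C.2 to each block, conditionally on $G$. Since $\mathsf h^2$ is subadditive over products and $\mathrm{TV}\le\mathsf h$, averaging over $G$ gives

$$\mathrm{TV}(\xi+\mu',\ \xi+G+G')\le C\eta^2(n/\ell)^{1/2}.\tag{D.4}$$

The second part restores stationarity. The covariance matrix of $G^*$ is $3\sigma^2\sum_{|I|<\ell}\mathbf 1_I\mathbf 1_I^\top$, restricted to the sample. This sum includes every term of $\Gamma'$. Hence $G^*$ has the law of $G'+G''$, where $G''$ is independent of $G'$ and its covariance matrix $\Gamma''$ has the form required in Lemma C.1.

The entries of $\Gamma''$ lie in $[0,3\eta/\ell]$ and vanish at distance $\ell$ or more from the diagonal. Thus

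$$\operatorname{tr}\Gamma''\le C\eta n/\ell,\qquad\|\Gamma''\|\le C\eta(n/\ell)^{1/2}.$$

Apply Lemma C.1 with the measure (C.1) for $x=1/\eta$. It gives an independent vector $\mu''$, with at most $Cn/\ell$ changes in expectation, such that

$$\mathrm{TV}(\xi+\mu'',\ \xi+G'')\le C\eta^2(n/\ell)^{1/2}.\tag{D.5}$$

The vector $\mu^0=\mu'+\mu''$ is independent of $Y^0$ and has at most $Cn/\ell\le CK/M$ changes in expectation. By (D.3)–(D.5) and the triangle inequality,

$$\mathrm{TV}(Y^0+\mu^0,\ Y^1)\le CM^{11/2}\epsilon^2.$$

Choose $M$ so that $C/M\le\alpha_0$, and then choose $\epsilon$ small. This gives (D.1), so $\rho_n(K)\ge\epsilon r_3$. In every case the alternative density $f^1$ is that of a FARIMA$(0,d,0)$ sequence. The proof of Theorem 2.3 is complete. □
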